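\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dg}{\dagger}
\newcommand{\zb}{\bar z}

\title{\bf Seiberg-Witten Monopoles on Noncommutative $\R^4$\\ and Hilbert Schemes of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $U(1)$ Seiberg-Witten (SW) equations on noncommutative $\R^4_\theta$ with a constant perturbation are known to have finite energy solutions when the perturbation is tuned to one value fixed by $\theta$. We determine all smooth finite energy solutions, for every invertible $\theta$ and every nonzero constant self-dual perturbation. In an explicit open region of parameters, the solutions of charge $-n$ correspond bijectively to the points of the Hilbert scheme $\mathrm{Hilb}^n(\C^2)$. At the tuned value the known solutions are the only ones. For all other parameters there is only the vacuum. We compute the energy of every solution exactly. We also show that the spinor vanishes for the unperturbed equations, as long as the Fock space has a positive norm.
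\end{abstract}

\tableofcontents

\section{Introduction}

The Seiberg-Witten (SW) monopole equations \cite{Witten} couple an Abelian gauge field to a Weyl spinor. On flat $\R^4$ a Weitzenb\"ock argument leaves them without nontrivial $L^2$ solutions. Abelian instantons are absent as well, but they appear once $\R^4$ is replaced by the noncommutative space $\R^4_\theta$ \cite{NS}.

Popov, Sergeev and Wolf \cite{PSW} formulated the SW equations on $\R^4_\theta$ and found smooth solutions with finite energy and nonzero charge. For the gauge group $U(1)$, each of their solutions with a nonzero spinor needs one of three special choices. Either the perturbation $\chi$ is constant and equal to one particular value fixed by $\theta$, or it is a nonconstant operator adapted to the solution, or the Fock space carries an indefinite norm. This leaves open whether monopoles exist for an untuned constant $\chi$, and what their moduli are.

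The shift operator ansatz of \cite{PSW} was later extended to higher dimensions and to quiver gauge theories \cite{LPS,PS}. Sako and Suzuki \cite{SS} studied the reduction of the SW equations to finite matrices and labelled its torus fixed points by Young diagrams. More is known for vortices on $\R^2_\theta$, where rotationally symmetric solutions were studied in \cite{JMW,BLP,LMS}. In particular, Bak, Lee and Park \cite{BLP} found a branch of vortices which ends on the shift operator solutions at a critical value of $\theta$. Tong \cite{Tong} obtained vortices at arbitrary positions as formal series in $1/\theta$. We know of no existence or classification result for the SW equations on $\R^4_\theta$ away from the tuned value.

In this paper we settle both questions for all invertible $\theta$ and all nonzero constant self-dual $\chi$. The tuned value turns out to be a wall in parameter space. In an open region bounded by part of this wall there is exactly one monopole for each ideal of finite codimension in the polynomial ring in two variables. No symmetry is imposed and no parameter is assumed small or large. The region contains, for example, every self-dual $\theta$ together with a suitably directed $\chi$ of arbitrary size. We also prove that the indefinite norm used in \cite{PSW} for the unperturbed equations cannot be avoided.

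The relation between ideals and invariant subspaces of the Fock space is familiar from instantons \cite{Furuuchi} and scalar solitons \cite{GHS}. The view of noncommutative gauge equations as infinite-dimensional versions of King's equations \cite{King} goes back to Nekrasov and is developed in \cite{BK}. Our existence proof follows the continuity method of Uhlenbeck and Yau \cite{UY}, started as in \cite{LT}, and gives an analogue of Bradlow's theorem on stable pairs \cite{Bradlow}. The new ingredient is the a priori estimate. We show that only a bounded number of eigenvalues of the unknown metric can be far from one. A degenerating metric must therefore develop a large spectral gap, and a trace identity excludes such a gap.

Section 2 fixes the setting and states the theorem. Section 3 treats the unperturbed case and reduces the perturbed equations to vortex equations. Uniqueness and existence within a complex gauge orbit are proved in section 4, and the orbits are classified in section 5. Section 6 lists what remains open. Charges and energies are computed in the Appendix.

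\section{SW monopole equations on $\R^4_\theta$}

\subsection{Operator form of the equations}

\paragraph{Noncommutative Euclidean space.}
Let $\theta^{\mu\nu}$ be a real invertible skew-symmetric $4\times4$ matrix with inverse $\theta_{\mu\nu}$. The coordinates, with $[x^\mu,x^\nu]=i\theta^{\mu\nu}$, act irreducibly on the two-oscillator Fock space $\cH$. We write $\cS\subset\cH$ for the space of Schwartz vectors. Derivatives are commutators,
\begin{equation}
 \partial_\mu T=[\hat\partial_\mu,T],\qquad \hat\partial_\mu=-i\theta_{\mu\nu}x^\nu,\qquad \Delta=\partial_\mu\partial_\mu,
\end{equation}
and they generate the translations $\tau_y(T)=e^{y\cdot\hat\partial}\,Te^{-y\cdot\hat\partial}$. Integration over $\R^4$ becomes $|\Pf(2\pi\theta)|\Tr$. The operator, Hilbert-Schmidt and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. All projectors are orthogonal, and $\{\cdot,\cdot\}$ is the anticommutator.

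\paragraph{Smooth fields.}
We use three classes of operators.
\begin{itemize}
\item $\cB$ consists of the bounded operators whose derivatives of all orders are bounded. Their Weyl symbols are the smooth functions which are bounded together with all derivatives \cite{Beals}.
\item $H^s$ consists of the operators whose derivatives of order at most $s$ are Hilbert-Schmidt. The Weyl transform identifies it with the usual Sobolev space on $\R^4$. We put $H^\infty=\bigcap_sH^s$.
\item $\cR$ consists of the finite sums of operators $|\xi\rangle\langle\xi'|$ with $\xi,\xi'\in\cS$.
\end{itemize}
Since $\|T\|\le\|T\|_2$, each $H^s$ is a Banach algebra, and $\cR\subset H^\infty$ are ideals in $\cB$. The formula $\partial_\mu T^{-1}=-T^{-1}(\partial_\mu T)T^{-1}$ shows that $\cB$ and $\C+H^s$ are closed under inversion and holomorphic functional calculus.

Elements of $\cB$ preserve $\cS$ and act on tempered distributions by duality. An element $T\in\cB$ of finite rank lies in $\cR$, because $T\cS$ is dense in its range and the same holds for $T^\dg$. In particular, the spectral projector of a Hermitian element of $\cB$ for an isolated eigenvalue of finite multiplicity lies in $\cR$. So do the projectors onto $\ker T$ and $\ker T^\dg$ for a Fredholm operator $T\in\cB$.

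We shall need the following compactness property.
\begin{quote}
$(*)$ If $T_k$ and $\partial_\mu T_k$ are bounded in norm, then a subsequence of $T_k$ converges strongly.
\end{quote}
Indeed, for $\xi\in\cS$ the vectors $T_k\xi$ are bounded in the form domain of the harmonic oscillator, which embeds compactly into $\cH$.

\paragraph{SW equations and energy.}
A smooth configuration consists of $A_\mu=-A_\mu^\dg\in\cB$ and a spinor $\Phi=(\phi_1,\phi_2)$ with $\phi_i\in\cB$. The gauge group is the unitary group of $\cB$. We put
\[
 D_\mu\phi=\partial_\mu\phi+A_\mu\phi,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\]
In the coordinates $z^a=x^{2a-1}+ix^{2a}$, the equations called the $U_+(1)$ SW equations in \cite{PSW} are
\begin{subequations}\label{sw}
\begin{gather}
 \sum_a(F_{z^a\zb^a}+\chi_{z^a\zb^a})=-\tfrac14(\phi_1\phi_1^\dg-\phi_2\phi_2^\dg),\qquad
 F_{z^1z^2}+\chi_{z^1z^2}=\tfrac14\phi_1\phi_2^\dg,\label{swa}\\
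 D_{\zb^1}\phi_1-D_{z^2}\phi_2=0,\qquad D_{\zb^2}\phi_1+D_{z^1}\phi_2=0.\label{swb}
\end{gather}
\end{subequations}
We take $\chi$ to be a constant imaginary two-form. Only its self-dual part $\chi^+$ enters. The equations are covariant under $Spin(4)$, which also rotates $\theta$, so we may assume
\begin{equation}\label{chi}
 \chi_{z^1z^2}=0,\qquad \sum_a\chi_{z^a\zb^a}=-\tfrac14v,\qquad v\ge0 .
\end{equation}
The energy $E_\chi$ of \cite{PSW} is finite precisely when
\begin{equation}\label{fin}
 F_{\mu\nu},\quad D_\mu\phi_i,\quad v-\phi_1\phi_1^\dg+\phi_2\phi_2^\dg,\quad \phi_1\phi_2^\dg\qquad\text{are Hilbert-Schmidt.}
\end{equation}
For $\phi_2=0$ it equals
\begin{equation}\label{energy}
 E_\chi=|\Pf(2\pi\theta)|\Tr\Big(\tfrac12F_{\mu\nu}F_{\mu\nu}^\dg+D_\mu\phi_1(D_\mu\phi_1)^\dg+\tfrac14(v-\phi_1\phi_1^\dg)^2\Big).
\end{equation}
The topological charge is\footnote{The charge density in \cite{PSW} also contains a total derivative, which we omit.}
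\begin{equation}\label{charge}
 Q=-\frac1{16\pi^2}|\Pf(2\pi\theta)|\Tr F_{\mu\nu}\,{*F_{\mu\nu}}.
\end{equation}
By a \emph{solution} we always mean a smooth configuration which satisfies \eqref{sw} and \eqref{fin}. The \emph{vacuum} is $A=0$, $\Phi=(\sqrt v,0)$.

\paragraph{Operator realization.}
Define
\begin{equation}
 b_a=\tfrac12(\hat\partial_{2a-1}+i\hat\partial_{2a}),\qquad Z_a=b_a+A_{\zb^a},\qquad
 \kappa=[b_1,b_2],\qquad\beta=\sum_a[b_a,b_a^\dg].
\end{equation}
Here $\kappa$ and $\beta$ are numbers. We have
\begin{equation}
\begin{gathered}
 D_{\zb^a}\phi=Z_a\phi-\phi b_a,\qquad D_{z^a}\phi=\phi b_a^\dg-Z_a^\dg\phi,\\
 F_{\zb^1\zb^2}=-F_{z^1z^2}^\dg=[Z_1,Z_2]-\kappa,\qquad f_{ab}:=F_{z^b\zb^a}=[Z_a,Z_b^\dg]-[b_a,b_b^\dg].
\end{gathered}
\end{equation}

Let $v>0$. Since $\kappa=\frac i4(\theta_{13}-\theta_{24}+i\theta_{14}+i\theta_{23})$ and $\theta^{-1}$ is proportional to $*\theta$, the number $\kappa$ vanishes exactly when the self-dual part of $\theta$ is a multiple of $\chi^+$. We then call $\theta$ \emph{aligned}. In this case an $SU(2)$ rotation of the $z^a$, which preserves \eqref{chi}, achieves
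\begin{equation}
 [b_a,b_b^\dg]=\beta_a\delta_{ab},\qquad\beta_1\ge\beta_2,\qquad
 \beta_a^{-1}=\theta^{a\bar a}:=[z^a,\zb^a]=2\theta^{2a-1,2a}.
\end{equation}
We realize $\cH$ as the Bargmann space of entire functions of $(w_1,w_2)$, with number basis $|k,l\rangle$, so that
\begin{equation}
 b_a=\sqrt{\beta_a}\,\frac{\partial}{\partial w_a}\quad\text{if }\beta_a>0,\qquad\quad
 b_a=\sqrt{|\beta_a|}\,w_a\quad\text{if }\beta_a<0 .
\end{equation}
Multiplication by $w_a$ has no eigenvector, and hence no nonzero finite-dimensional invariant subspace.

As in \cite{PSW}, let $S_n$ send $|k,0\rangle$ to $|k+n,0\rangle$ and fix $|k,l\rangle$ for $l>0$. Let $j:\C^n\to\cH$ send the standard basis to $|0,0\rangle,\dots,|n-1,0\rangle$. Then
\begin{equation}
 S_n^\dg S_n=1,\qquad S_nS_n^\dg=1-P_n,\qquad P_n=jj^\dg.
\end{equation}
Moreover $S_n\in\cB$, because each commutator with $w_1$ or $\partial/\partial w_1$ lowers the order in $k$ of the matrix elements of a shift by $\frac12$.

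\subsection{Classification of solutions}

For aligned $\theta$ put
\begin{equation}
 \zeta=\theta^{1\bar1}+\theta^{2\bar2},\qquad r=\zeta+\tfrac14v\,\theta^{1\bar1}\theta^{2\bar2}.
\end{equation}
The tuning condition of \cite{PSW} is $r=0$. The points of $\mathrm{Hilb}^n(\C^2)$ are the ideals of codimension $n$ in $\C[y_1,y_2]$.

\begin{theorem}
Let $\theta$ be invertible and $\chi$ constant. Up to gauge transformations, the smooth finite energy solutions of \eqref{sw} are as follows.
\begin{enumerate}
\item[(i)] If $v=0$, every solution has $\Phi=0$.
\item[(ii)] If $v>0$, $\theta$ is aligned, $\zeta>0$ and $r>0$, the solutions correspond bijectively to the points of $\bigsqcup_{n\ge0}\mathrm{Hilb}^n(\C^2)$. Their charge is $Q=-n$.
\item[(iii)] If $v>0$, $\theta$ is aligned and $r=0$, the solutions are those of \cite{PSW},
\begin{equation}\label{psw}
 Z_a=S_nb_aS_n^\dg+jB_aj^\dg,\qquad\Phi=(\sqrt v\,S_n,0),
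\end{equation}
with diagonal matrices $B_a$. They correspond bijectively to the points of $\bigsqcup_{n\ge0}\mathrm{Sym}^n(\C^2)$, and $Q=n\sgn(\theta^{1\bar1}\theta^{2\bar2})$.
\item[(iv)] In all other cases with $v>0$ the vacuum is the only solution.
\end{enumerate}
In cases (ii) and (iii) one has $\phi_2=0$, $\phi_1\phi_1^\dg\le v$ and
\begin{equation}\label{values}
 E_\chi=8\pi^2n\,\big|1+\tfrac14v\zeta\big|,\qquad
 \Tr(v-\phi_1\phi_1^\dg)=\frac{4n|\zeta|}{|\theta^{1\bar1}\theta^{2\bar2}|}.
\end{equation}
\end{theorem}

Case (ii) has two parts. If both $\theta^{a\bar a}$ are positive, every $v>0$ is allowed. If they have opposite signs, the condition is $0<v<4\zeta/|\theta^{1\bar1}\theta^{2\bar2}|$.

\section{Vanishing theorems}

\subsection{Behaviour at infinity and Weitzenb\"ock formulas}

\begin{lemma}\label{sob}
If $T$ is bounded and all $\partial_\mu T$ are Hilbert-Schmidt, then $T$ is a constant plus a compact operator.
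\end{lemma}

\begin{proof}
Let $\tilde T(k)$ be the Fourier transform of the Weyl symbol of $T$. The distributions $g_\mu=k_\mu\tilde T$ lie in $L^2$. In four dimensions $1/|k|$ is locally square integrable, so $u=k_\mu g_\mu/|k|^2$ lies in $L^1+L^2$. Since $k_\mu(\tilde T-u)=0$, the difference $\tilde T-u$ is a multiple of $\delta(k)$. Functions in $L^2$ give Hilbert-Schmidt operators. Functions in $L^1$ give norm limits of these, because $\|e^{ikx}\|=1$.
\end{proof}

For a solution, $\partial_\mu(\phi_i^\dg\phi_k)=(D_\mu\phi_i)^\dg\phi_k+\phi_i^\dg D_\mu\phi_k$ is Hilbert-Schmidt. Writing $\equiv$ for equality modulo compact operators, we obtain
\begin{equation}\label{cik}
 \phi_i^\dg\phi_k\equiv c_{ik}\in\C .
\end{equation}
Next we evaluate $[D_{z^1},D_{z^2}]\phi_2$ and $[D_{\zb^1},D_{\zb^2}]\phi_1$ by means of \eqref{sw} and \eqref{chi}. This gives
\begin{equation}\label{weitz}
 \sum_aD_{z^a}D_{\zb^a}\phi_1=\tfrac14\phi_1\phi_2^\dg\phi_2,\qquad
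 \sum_aD_{\zb^a}D_{z^a}\phi_2=\tfrac14\phi_2\phi_1^\dg\phi_1 .
\end{equation}

\subsection{The unperturbed SW equations}

Let $v=0$. By \eqref{fin} and \eqref{cik},
\[
 (\phi_1\phi_1^\dg)^2\equiv\phi_1\phi_1^\dg\phi_2\phi_2^\dg\equiv c_{12}\,\phi_1\phi_2^\dg\equiv0 .
\]
Hence $\phi_1$ is compact, and so is $\phi_2$. Put $\rho=\sum_i\phi_i^\dg\phi_i$ and $R=\sum_i\phi_i\phi_i^\dg$. We have
\[
 D_\mu D_\mu=\sum_a(4D_{z^a}D_{\zb^a}-2F_{z^a\zb^a})=\sum_a(4D_{\zb^a}D_{z^a}+2F_{z^a\zb^a}),
\]
so \eqref{swa} and \eqref{weitz} give $D_\mu D_\mu\phi_i=\phi_i\rho-\frac12R\phi_i$. Therefore
\begin{equation}
 \Delta\rho=2\sum_i(D_\mu\phi_i)^\dg D_\mu\phi_i+2\rho^2-\sum_i\phi_i^\dg R\phi_i .
\end{equation}
Suppose $\rho\ne0$. Let $p$ be its largest eigenvalue and $P\in\cR$ the corresponding projector. Since $\|R\|\le\|\phi_1\|^2+\|\phi_2\|^2\le2p$, we get $\Tr P\Delta\rho\ge0$. On the other hand, $(p-\rho)P=0$ implies
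\[
 \Tr P\Delta\rho=-2\sum_\mu\big\|(p-\rho)^{1/2}\hat\partial_\mu P\big\|_2^2 .
\]
So all $\hat\partial_\mu$ preserve the finite-dimensional space $P\cH$. This is impossible, since one of their commutators is a nonzero constant. Part (i) of the theorem follows.

\subsection{The perturbed SW equations}

From now on $v>0$. We replace $\Phi$ by $\sqrt v\,\Phi$ and put
\begin{equation}
 t=\tfrac14v,\qquad m=\beta+t .
\end{equation}
For aligned $\theta$ one has $m=\beta_1\beta_2\,r$. For a projector $P\in\cR$ define
\begin{equation}
 \alpha(P)=\sum_a\|(1-P)Z_aP\|_2^2,\qquad\gamma(P)=\sum_a\|(1-P)Z_a^\dg P\|_2^2 .
\end{equation}
These vanish when $P\cH$ is invariant under the $Z_a$ and under the $Z_a^\dg$, respectively. For each $a$,
\begin{equation}\label{tr0}
 \Tr P[Z_a,Z_a^\dg]=\|(1-P)Z_a^\dg P\|_2^2-\|(1-P)Z_aP\|_2^2 .
\end{equation}

\begin{lemma}\label{phi2}
For every solution, $\phi_1$ is Fredholm and $\phi_2=0$. If $\ker\phi_1\ne0$, then $\theta$ is aligned and $\beta_1,\beta_2>0$.
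\end{lemma}

\begin{proof}
The operator $\phi_1\phi_1^\dg\equiv1+\phi_2\phi_2^\dg$ is invertible modulo compact operators. Thus $\phi_1$ is not compact, $c_{11}\ne0$, and $\phi_1$ is Fredholm. As $\phi_1\phi_2^\dg$ is Hilbert-Schmidt, so is $\phi_2$, and then $\phi_2\in H^1$. We may therefore pair the second equation in \eqref{weitz} with $\phi_2$ and integrate by parts, as on a K\"ahler surface \cite{Witten}:
\[
 \sum_a\|D_{z^a}\phi_2\|_2^2+t\|\phi_2\phi_1^\dg\|_2^2=0 .
\]
Together with \eqref{swb} this gives
\[
 \phi_2\phi_1^\dg=0,\qquad Z_a^\dg\phi_2=\phi_2b_a^\dg,\qquad Z_a\phi_1=\phi_1b_a .
\]
So $\phi_2$ vanishes on the orthogonal complement of $K=\ker\phi_1$. If $K=0$ we are done.

Let $K\ne0$. It is a finite-dimensional subspace of $\cS$, invariant under the $b_a$. The trace of $[b_1,b_2]$ over $K$ gives $\kappa=0$. Each $b_a$ has an eigenvector, so $\beta_a>0$ and $m>0$. Let $P\in\cR$ project onto the range of $\phi_2$, which is invariant under the $Z_a^\dg$. The finite-dimensional space $\phi_1^\dg P\cH$ is then invariant under $b_a^\dg=\sqrt{\beta_a}\,w_a$, so $\phi_1^\dg P=0$. By \eqref{tr0}, the trace of the first equation in \eqref{swa} over $P\cH$ reads
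\[
 -\alpha(P)=m\rk P+t\|\phi_2\|_2^2 .
\]
Hence $\phi_2=0$.
\end{proof}

\paragraph{Vortex equations.}
Write $\phi=\phi_1$. We call a smooth configuration $\cC=(Z,\phi)$ a \emph{holomorphic pair} if
\begin{equation}\label{hol}
 [Z_1,Z_2]=\kappa,\qquad Z_a\phi=\phi b_a .
\end{equation}
By Lemma \ref{phi2}, the solutions are the holomorphic pairs of finite energy which satisfy
\begin{equation}\label{mu}
 \mu(\cC):=\sum_a[Z_a,Z_a^\dg]-m+t\phi\phi^\dg=0 .
\end{equation}
Any invertible $g\in\cB$ acts on holomorphic pairs by $g\cC=(gZg^{-1},g\phi)$. We call this a complex gauge transformation.

\section{Solutions in a complex gauge orbit}

\subsection{Trace inequalities and uniqueness}

By \eqref{tr0}, every projector $P\in\cR$ satisfies
\begin{equation}\label{tr}
 \Tr P\mu(\cC)=\gamma-\alpha-m\rk P+t\|\phi^\dg P\|_2^2,
\end{equation}
where $\alpha=\alpha(P)$ and $\gamma=\gamma(P)$ refer to $\cC$.

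Let $h\in\cB$ be positive and invertible and commute with $P$. Put $g=h^{1/2}$, and let $p>0$, $q\ge1$. If $h\ge p$ on $P\cH$ and $h\le p/q$ on its complement, then
\begin{subequations}\label{ineq}
\begin{equation}\label{up}
 \Tr P\mu(g\cC)\ \ge\ q\gamma-q^{-1}\alpha-m\rk P+tp\,\|\phi^\dg P\|_2^2 .
\end{equation}
If $h\le p$ on $P\cH$ and $h\ge qp$ on its complement, then
\begin{equation}\label{low}
 \Tr P\mu(g\cC)\ \le\ q^{-1}\gamma-q\alpha-m\rk P+tp\,\|\phi^\dg P\|_2^2 .
\end{equation}
\end{subequations}
Both follow from \eqref{tr} for $g\cC$, in which the three blocks are $g(1-P)Z_aPg^{-1}$, $g^{-1}(1-P)Z_a^\dg Pg$ and $\phi^\dg Pg$.

\begin{lemma}\label{uniq}
Let $\cC$ and $g\cC$ be solutions and $h=g^\dg g$. If $h\ne1$, then $m=0$ and $h$ has an eigenvector in $\ker\phi^\dg$ with eigenvalue different from one. In particular, $g$ is unitary if $m\ne0$.
\end{lemma}

\begin{proof}
From $\phi\phi^\dg\equiv1\equiv g\phi\phi^\dg g^\dg$ we see that $h-1$ is compact. After a gauge transformation, $g=h^{1/2}$. If $h$ has an eigenvalue greater than one, let $p$ be the largest and $P$ its projector. Then \eqref{up} holds with some $q>1$. Subtracting \eqref{tr} gives
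\[
 0\ge(q-1)\gamma+(1-q^{-1})\alpha+t(p-1)\|\phi^\dg P\|_2^2 .
\]
So $\alpha=\gamma=0$ and $\phi^\dg P=0$, and \eqref{tr} gives $m=0$. Otherwise we use the smallest eigenvalue and \eqref{low} in the same way.
\end{proof}

\subsection{Existence}

Let $\theta$ be aligned. We call a holomorphic pair a \emph{model} if $1-\phi\phi^\dg$, $D_{z^a}\phi$ and $f_{ab}$ lie in $\cR$.

\begin{proposition}
Let $\cC_1$ be a model which satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $m>0$, and $\phi$ is surjective;
\item[(B)] $m<0$, and $Z_1,Z_2$, acting on distributions, have no common eigenvector in $\cH$.
\end{enumerate}
Then $g\cC_1$ is a solution for some invertible $g\in1+H^\infty$.
\end{proposition}

The proof occupies the rest of this section.

\paragraph{Continuity path.}
Define $h_1>0$ by $h_1-h_1^{-1}=-\mu(\cC_1)$. As $\mu(\cC_1)\in\cR$, we have $h_1\in1+\cR$. Hence $\cC_0=h_1^{-1/2}\cC_1$ is again a model and satisfies (A) or (B). We write $\cC_0=(Z,\phi)$ and $\mu_0=\mu(\cC_0)$. For $0\le\varepsilon\le1$ consider
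\begin{equation}\label{path}
 \mu_\varepsilon(g):=\mu(g\cC_0)+\varepsilon\big(gg^\dg-(gg^\dg)^{-1}\big)=0 .
\end{equation}
For $\varepsilon=1$ it is solved by $g=h_1^{1/2}$.

The operator $N_\varepsilon=g^\dg\mu_\varepsilon(g)g$ depends only on $h=g^\dg g$:
\[
 N_\varepsilon(h)=\sum_a\big(hZ_ah^{-1}Z_a^\dg h-Z_a^\dg hZ_a\big)-mh+t\,h\phi\phi^\dg h+\varepsilon(h^2-1).
\]
With $h=1+\eta$, expanding the commutators gives two further forms,
\begin{align}
 N_\varepsilon&=L\eta+\mu_0+\tfrac12\{\mu_0+t\phi\phi^\dg,\eta\}+\sum_a[Z_a,\eta]h^{-1}[Z_a,\eta]^\dg+t\eta\phi\phi^\dg\eta+\varepsilon(2\eta+\eta^2),\label{N1}\\
 h^{-1}N_\varepsilon&=\mu_0+\sum_a\big[Z_a,h^{-1}[Z_a^\dg,\eta]\big]+t\phi\phi^\dg\eta+\varepsilon(h-h^{-1}).\label{N2}
\end{align}
Here
\[
 L\eta=\tfrac12\sum_a\big([Z_a,[Z_a^\dg,\eta]]+[Z_a^\dg,[Z_a,\eta]]\big)=-\tfrac14\nabla_\mu\nabla_\mu\eta,\qquad\nabla_\mu=\partial_\mu+[A_\mu,\,\cdot\,].
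\]
The operator $L$ differs from $-\frac14\Delta$ by terms of order at most one with coefficients in $\cB$. It is therefore self-adjoint on $H^0$ with domain $H^2$, and it is nonnegative.

By \eqref{N1}, $N_\varepsilon$ is a smooth map from the open set of Hermitian $\eta\in H^2$ with $h$ positive and invertible to the Hermitian part of $H^0$. Let $J$ be the set of $\varepsilon\in(0,1]$ for which it has a zero. We know that $1\in J$.

\paragraph{Regularity.}
Let $N_\varepsilon(h)=0$ and $\eta\in H^s$ with $s\ge1$. Since $H^{s-1}$ is an algebra, all terms of \eqref{N1} other than $-\frac14\Delta\eta$ lie in $H^{s-1}$. Hence $\eta\in H^{s+1}$. By induction $\eta\in H^\infty$, and each of its Sobolev norms is bounded in terms of $\|\eta\|_{H^1}$ and $\|h^{-1}\|$.

\paragraph{Openness.}
At a zero $h$ put $g=h^{1/2}$ and vary $\delta g=\frac12\xi g$ with Hermitian $\xi\in H^2$. Then $\delta h=g\xi g$ and
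\[
 \delta N_\varepsilon=g\Big(L'\xi+\tfrac t2\{\phi'\phi'^\dg,\xi\}+\tfrac\varepsilon2\{h+h^{-1},\xi\}\Big)g,
\]
where the primes refer to $g\cC_0$. The operator acting on $\xi$ in the bracket is self-adjoint with domain $H^2$ and bounded below by $2\varepsilon$. It is thus an isomorphism $H^2\to H^0$. By the implicit function theorem, $J$ is open in $(0,1]$.

\paragraph{Number of large and small eigenvalues.}
Let $N_\varepsilon(h)=0$ and $g=h^{1/2}$, so that
\begin{equation}\label{sign}
 \mu(g\cC_0)=-\varepsilon(h-h^{-1}).
\end{equation}
Let $P$ be the spectral projector of $h$ for $[2,\infty)$. It lies in $\cR$, because $\eta$ is compact. From \eqref{sign}, \eqref{up} with $q=1$, and \eqref{tr} we get
\[
 0\ge\Tr P\mu_0+t\|\phi^\dg P\|_2^2 .
\]
For the spectral projector of $(0,\frac12]$, \eqref{low} gives in the same way
\[
 0\le\Tr P\mu_0-\tfrac t2\|\phi^\dg P\|_2^2 .
\]
Now $\|\phi^\dg P\|_2^2\ge\rk P-\|1-\phi\phi^\dg\|_1$. So in both cases
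\begin{equation}\label{rank}
 \rk P\le n_0:=1+\tfrac2t\|\mu_0\|_1+\|1-\phi\phi^\dg\|_1,
\end{equation}
independently of $\varepsilon$ and $h$. By \eqref{tr}, every projector in $\cR$ of rank at most $n_0$ satisfies
\begin{equation}\label{diff}
 |\gamma-\alpha|\le C:=\|\mu_0\|_1+(|m|+t\|\phi\|^2)\,n_0 .
\end{equation}

\paragraph{Upper bound for $h$.}
Suppose $\|h\|>2$ and put $q=(\|h\|/2)^{1/n_0}$. List the eigenvalues in $[2,\infty)$ in decreasing order and append the number $2$. By \eqref{rank}, two consecutive entries have ratio at least $q$. Cutting the spectrum there gives a projector $P\ne0$ to which \eqref{up} applies, with this $q$ and with $p\ge q$. By \eqref{sign} and \eqref{diff},
\begin{equation}
 (q-q^{-1})\gamma+tq\,\|\phi^\dg P\|_2^2\le m\rk P+C/q .
\end{equation}
In case (B) this gives $q\le C/|m|$. In case (A) we have $\phi\phi^\dg\ge\delta$ for some $\delta>0$, and so $t\delta q\le m+C$. Thus $\|h\|$ is bounded independently of $\varepsilon$.

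\paragraph{Lower bound for $h$.}
Suppose $\|h^{-1}\|>2$ and put $q=(\|h^{-1}\|/2)^{1/n_0}$. The same argument in $(0,\frac12]$ gives a projector $P\neq0$ to which \eqref{low} applies with $p\le1/q$. Hence
\begin{equation}\label{lowb}
 (q-q^{-1})\alpha+m\rk P\le2C/q .
\end{equation}
In case (A) this gives $q\le2C/m$.

In case (B), suppose that $q\to\infty$ along a sequence of zeros, and let $P^{(k)}$ be the corresponding projectors. By \eqref{lowb}, $\alpha(P^{(k)})\to0$, and by \eqref{diff}, $\gamma(P^{(k)})$ is bounded. Since $\sum_a\|[Z_a,P]\|_2^2=\alpha+\gamma$, the derivatives $\partial_\mu P^{(k)}$ are bounded. By $(*)$, a subsequence converges strongly to a projector $P$ of rank at most $n_0$.

This limit is not zero. Indeed, $m<0$ forces $\beta_2<0$, and \eqref{tr0} gives
\[
 \Tr P^{(k)}f_{22}=\Tr P^{(k)}[Z_2,Z_2^\dg]+|\beta_2|\rk P^{(k)}\ \ge\ |\beta_2|-\alpha(P^{(k)}).
\]
As $f_{22}$ has finite rank, $\Tr Pf_{22}\ge|\beta_2|>0$.

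For $\xi\in\cS$ the vectors $Z_aP^{(k)}\xi$ are bounded, so they converge weakly to $Z_aP\xi\in\cH$. Also $(1-P^{(k)})Z_aP^{(k)}\xi\to0$, and therefore $(1-P)Z_aP\xi=0$. Thus the commuting operators $Z_a$ preserve the nonzero finite-dimensional space $P\cS=P\cH$. They have a common eigenvector there, contrary to (B). So $\|h^{-1}\|$ is also bounded independently of $\varepsilon$.

\paragraph{Passing to the limit.}
Multiply \eqref{N2} by $\eta$, take the trace and integrate by parts. Since $\eta(h-h^{-1})\ge0$,
\[
 \sum_a\Tr[Z_a,\eta]h^{-1}[Z_a,\eta]^\dg+t\|\eta\|_2^2\ \le\ \|\mu_0\|_1\|\eta\|+t\|1-\phi\phi^\dg\|_1\|\eta\|^2 .
\]
The bound on $\|h\|$ now bounds $\eta$ in $H^1$. By the regularity step, $\eta$ is bounded in every $H^s$, uniformly in $\varepsilon$.

Let $\varepsilon_k\in J$ tend to $\varepsilon\in[0,1]$, with zeros $h^{(k)}$. Along a subsequence, $h^{(k)}-1$ converges weakly in every $H^s$ to some $\eta\in H^\infty$. By $(*)$, it converges strongly together with all its derivatives. The operator $h=1+\eta$ is positive and invertible, and the inverses converge strongly as well. We can therefore pass to the limit in \eqref{N1} and obtain $N_\varepsilon(h)=0$.

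It follows that $J=(0,1]$ and that there is a zero $h$ for $\varepsilon=0$. The operator $g=h^{1/2}h_1^{-1/2}\in1+H^\infty$ satisfies $\mu(g\cC_1)=0$. The fields of $g\cC_1$ differ from those of the model $\cC_1$ by elements of $H^\infty$, so the energy is finite. This proves the proposition.\qed

\section{Solutions to the perturbed SW equations}

\subsection{Necessary conditions}

Let $(Z,\phi)$ be a solution, and put $K=\ker\phi$ and $T=\ker\phi^\dg$. Both are finite-dimensional subspaces of $\cS$.

If $K=T=0$, then $\phi$ is invertible and is itself a complex gauge transformation from the vacuum $(b,1)$ to $(Z,\phi)$. Lemma \ref{uniq}, with $\cC$ the vacuum, shows that $\phi$ is unitary. So the solution is gauge equivalent to the vacuum.

Suppose $T\ne0$. By \eqref{hol}, $T$ is invariant under the $Z_a^\dg$. The trace of $[Z_1^\dg,Z_2^\dg]$ over $T$ gives $\kappa=0$. For the projector $P_T$ onto $T$, \eqref{tr} gives
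\begin{equation}\label{T}
 \alpha(P_T)=-m\dim T,
\end{equation}
so $m\le0$.

Together with Lemma \ref{phi2}, this shows that a solution other than the vacuum requires aligned $\theta$ and falls into one of two classes:
\begin{itemize}
\item $\beta_1,\beta_2>0$, so that $m>0$, and $\phi$ is surjective;
\item $m\le0$, so that $\beta_2<0$, and $\phi$ is injective.
\end{itemize}

\subsection{Solutions with surjective $\phi$}

Let $\beta_1,\beta_2>0$. The kernel $K$ is unchanged by complex gauge transformations and is invariant under the $b_a$.

\paragraph{Uniqueness.}
Let two solutions $(Z,\phi)$ and $(Z',\phi')$ have the same kernel. Then $g=\phi'\phi^\dg(\phi\phi^\dg)^{-1}\in\cB$ is invertible and $\phi'=g\phi$. By \eqref{hol}, $Z_a'g\phi=gZ_a\phi$, and hence $Z_a'=gZ_ag^{-1}$. By Lemma \ref{uniq}, the two solutions are gauge equivalent.

\paragraph{Existence.}
Let $K\subset\cS$ be any $n$-dimensional subspace invariant under the $b_a$, with projector $P_K$. Choose a unitary $U\in1+\cR$ with $UK=P_n\cH$ and put
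\begin{equation}\label{modelA}
 \phi=S_n^\dg U,\qquad Z_a=\phi\,b_a\phi^\dg=b_a+\phi[b_a,\phi^\dg].
\end{equation}
Then $\phi\phi^\dg=1$ and $\phi^\dg\phi=1-P_K$. Invariance of $K$ gives $Z_a\phi=\phi b_a$, and hence $[Z_1,Z_2]=0$. Moreover
\begin{equation}\label{fA}
 D_{z^a}\phi=\phi\,b_a^\dg P_K,\qquad f_{ab}=\phi\,b_b^\dg P_Kb_a\phi^\dg
\end{equation}
lie in $\cR$. So \eqref{modelA} is a model which satisfies (A). The proposition yields a solution with kernel $K$.

\paragraph{Relation to ideals.}
Such subspaces $K$ correspond to the points of $\mathrm{Hilb}^n(\C^2)$ \cite{Furuuchi,GHS}. We recall the reason. The pairing $\langle p,f\rangle=(p(b_1,b_2)f)(0)$ embeds the entire functions into the dual of $\C[y_1,y_2]$ and makes $b_a$ the transpose of multiplication by $y_a$. So the annihilator of $K$ is an ideal of codimension $n$, and it determines $K$. Conversely, let $I$ be an ideal of codimension $n$. A functional $\ell$ on $\C[y_1,y_2]/I$ is represented by the function $\ell\big(\exp\sum_aw_ay_a/\sqrt{\beta_a}\big)$. This is an exponential polynomial and lies in $\cS$.

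This proves the bijection in (ii) for $\theta^{1\bar1},\theta^{2\bar2}>0$.

\subsection{Solutions with injective $\phi$}

Let $\beta_2<0$, so that $b_2=\sqrt{|\beta_2|}\,w_2$.

\paragraph{Normal form.}
Let $(Z,\phi)$ be a holomorphic pair with $\phi$ injective and Fredholm. Choose an isometry $j'$ from $\C^n$ onto $T=\ker\phi^\dg$. The operator
\begin{equation}\label{g0}
 g_0=\phi S_n^\dg+j'j^\dg\in\cB
\end{equation}
is invertible, and $g_0^{-1}\phi=S_n$. We apply $g_0^{-1}$ and identify $\cH$ with $\cH\oplus\C^n$ by means of $(S_n,j)$. By \eqref{hol}, the pair becomes
\begin{equation}\label{block}
 Z_a=\begin{pmatrix}b_a&u_a\\0&B_a\end{pmatrix},\qquad\phi=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
where $u_a:\C^n\to\cS$ and
\begin{equation}\label{comm}
 [B_1,B_2]=0,\qquad b_1u_2-u_2B_1=b_2u_1-u_1B_2 .
\end{equation}
Conversely, any data satisfying \eqref{comm} define a model, since $Z_a-S_nb_aS_n^\dg\in\cR$. The complex gauge transformations which fix $\phi$ are the operators
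$\left(\begin{smallmatrix}1&y\\0&M\end{smallmatrix}\right)$
with $y:\C^n\to\cS$ and $M\in GL(n,\C)$. They act by
\begin{equation}\label{act}
 B_a\mapsto MB_aM^{-1},\qquad u_a\mapsto(u_a-b_ay+yB_a)M^{-1}.
\end{equation}

\begin{lemma}\label{div}
Let $B$ be an $n\times n$ matrix. Every linear map $u:\C^n\to\cS$ can be written uniquely as $u=b_2y-yB+u'$, where $y,u':\C^n\to\cS$ and $u'$ does not depend on $w_2$.
\end{lemma}

\begin{proof}
For $n=1$ and $B=0$ this is clear in the number basis. For $n=1$ and $B=\sqrt{|\beta_2|}\,c$, division of entire functions determines $y$ and $u'=u(w_1,c)$. That both lie in $\cS$ follows from the case $B=0$ by means of the translation
\[
 f(w_1,w_2)\mapsto e^{-\bar cw_2-|c|^2/2}f(w_1,w_2+c),
\]
which is unitary and preserves $\cS$. For general $n$, make $B$ triangular and solve column by column.
\end{proof}

By the lemma and \eqref{act}, we can make $u_2$ independent of $w_2$, and the only freedom left is $M$. The left side of the second equation in \eqref{comm} is then independent of $w_2$. The uniqueness in the lemma gives $u_1=0$ and $b_1u_2=u_2B_1$. Solving the last equation, we find
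\begin{equation}\label{nf}
 u_2=0\quad\text{if }\beta_1<0,\qquad\quad u_2=\lambda\exp\big(w_1B_1/\sqrt{\beta_1}\big)\quad\text{if }\beta_1>0,
\end{equation}
with an arbitrary row vector $\lambda$. For $\beta_1>0$, the complex gauge orbits thus correspond to the triples $(B_1,B_2,\lambda)$ with $[B_1,B_2]=0$, modulo $GL(n,\C)$.

\paragraph{The case $m<0$.}
For a solution, the $Z_a$ have no common eigenvector in $\cS$. Indeed, its projector would have $\alpha=0$, and the right side of \eqref{tr} would be positive.

If $\beta_1<0$ and $n>0$, any common eigenvector $e$ of the $B_a$ gives the common eigenvector $(0,e)$ of the $Z_a$. So only the vacuum exists. This completes the proof of (iv).

Let $\beta_1>0$. Then $m<0$ is equivalent to $r>0$, and this implies $\zeta>0$. If $B_ae=\nu_ae$, then $u_2e=(\lambda e)\exp(\nu_1w_1/\sqrt{\beta_1})$. So the orbit can contain a solution only if
\begin{equation}\label{stable}
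 \lambda e\ne0\quad\text{for every common eigenvector $e$ of $B_1,B_2$.}
\end{equation}
Conversely, assume \eqref{stable}, and let $(f,e)\in\cH\oplus\C^n$ satisfy $Z_a(f,e)=\nu_a(f,e)$. Then $B_ae=\nu_ae$ and
\[
 \big(\sqrt{|\beta_2|}\,w_2-\nu_2\big)f=-(\lambda e)\exp\big(\nu_1w_1/\sqrt{\beta_1}\big).
\]
Evaluation at $w_2=\nu_2/\sqrt{|\beta_2|}$ gives $\lambda e=0$. Hence $e=0$, and then $f=0$. So (B) holds. By the proposition and Lemma \ref{uniq}, the orbit contains exactly one gauge class of solutions.

Condition \eqref{stable} says that $\ker\lambda$ contains no nonzero invariant subspace. Equivalently, the vectors $\lambda\,p(B_1,B_2)$, with $p$ a polynomial, fill the space of row vectors. The map
\[
 (B_1,B_2,\lambda)\mapsto I=\{p:\lambda\,p(B_1,B_2)=0\}
\]
is the standard bijection from such triples modulo $GL(n,\C)$ onto $\mathrm{Hilb}^n(\C^2)$ \cite{Nakajima}. Its inverse takes $I$ to the multiplication operators on $\C[y_1,y_2]/I$ and the class of $1$. This proves the bijection in (ii) for $\theta^{1\bar1}\theta^{2\bar2}<0$.

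\paragraph{The case $m=0$.}
By \eqref{T}, $T$ is invariant under both $Z_a$ and $Z_a^\dg$. The projector onto a common eigenvector in $T$ has $\alpha=0$, and hence $\gamma=0$ by \eqref{tr}. By induction, $T$ has an orthonormal basis of common eigenvectors. We use this basis for $j'$ in \eqref{g0}.

Then $g_0^{-1}(Z,\phi)$ is the configuration \eqref{psw}. It is a solution, since its $\mu$ equals $-mP_n=0$. The operator $g_0^\dg g_0=S_n\phi^\dg\phi S_n^\dg+P_n$ is the identity on $\ker S_n^\dg$, so $g_0$ is unitary by Lemma \ref{uniq}. The joint spectrum of the $Z_a$ on $T$, counted with multiplicity, is gauge invariant and determines the solution. This proves the bijection in (iii).

The remaining assertions of the theorem are proved in the Appendix.

\section{Concluding remarks}

We have classified the smooth finite energy solutions of the $U(1)$ SW equations on $\R^4_\theta$ with a nonzero constant self-dual perturbation. For aligned $\theta$, with $v_c=-4(1/\theta^{1\bar1}+1/\theta^{2\bar2})$, the result is the following.
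\begin{center}
\begin{tabular}{l|ccc}
 signs of $\theta^{1\bar1},\theta^{2\bar2}$ & $0<v<v_c$ & $0<v=v_c$ & $v>\max(v_c,0)$\\\hline
 $+\ +$ & does not occur & does not occur & $\mathrm{Hilb}^n(\C^2)$\\
 $+\ -$ & $\mathrm{Hilb}^n(\C^2)$ & $\mathrm{Sym}^n(\C^2)$ & vacuum\\
 $-\ -$ & vacuum & $\mathrm{Sym}^n(\C^2)$ & vacuum
\end{tabular}
\end{center}
The solutions in the middle column are those of \cite{PSW}. The second row resembles the two-dimensional phase diagram of \cite{BLP}. In the third row the solutions disappear under any change of $v$.

Several questions remain. Our correspondence is a bijection of sets, and we have not studied the natural metric on the moduli space. The new solutions are not given in closed form. We have not treated degenerate $\theta$, nor the $U_+(1)\times U_-(1)$ equations of \cite{PSW}, in which one gauge field stays massless. Finally, we expect the solutions in (ii) to tend to the instantons of \cite{NS} as $v\to0$, in agreement with $E_\chi\to8\pi^2n$. The bound \eqref{rank} degenerates in this limit, so a proof would need a further estimate.

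\appendix
\section{Flux, charge and energy}

By section 5, every solution in (ii) or (iii) is gauge equivalent to $\cC=g\cC_1$. Here $g\in1+H^\infty$, and $\cC_1$ is one of the models \eqref{modelA} and \eqref{block}. The index $\ind\phi=\dim\ker\phi-\dim\ker\phi^\dg$ equals $n$ in the first case and $-n$ in the second. Put
\[
 \Lambda=f_{11}+f_{22},\qquad\sigma=\Tr(f_{11}f_{22}-f_{12}f_{21}).
\]
For the solution, $\Lambda=t(1-\phi\phi^\dg)$.

\paragraph{The flux is of trace class.}
Let $\rho=\phi^\dg\phi$ and $G=\sum_a(D_{z^a}\phi)^\dg D_{z^a}\phi$. From $D_{\zb^a}\phi=0$ and $\sum_aD_{\zb^a}D_{z^a}\phi=-\Lambda\phi$ we get $\frac14\Delta\rho=G-t\rho(1-\rho)$. For $\omega=1-\rho$ this reads
\begin{equation}
 (t-\tfrac14\Delta)\,\omega=G+t\omega^2 .
\end{equation}
The operator $\omega$ is Hilbert-Schmidt, because $1-\phi\phi^\dg$ is and $\phi$ is Fredholm. So the right side is positive and of trace class. The Green function $k$ of $t-\frac14\Delta$ is positive, has integral $1/t$, and has an integrable gradient. Therefore
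\[
 \omega=\int_{\R^4}\mathrm{d}^4y\;k(y)\,\tau_y(G+t\omega^2)
\]
is positive, $\omega$ and $\partial_\mu\omega$ are of trace class, and $t\Tr\omega=\Tr G+t\Tr\omega^2$. In particular $\|\phi\|\le1$. Since $\Tr\omega^s=\Tr(1-\phi\phi^\dg)^s+\ind\phi$ for $s=1,2$, we obtain
\begin{equation}\label{sum}
 \Tr\Lambda=\Tr G+t\|1-\phi\phi^\dg\|_2^2 .
\end{equation}

\paragraph{Reduction to shift operators.}
Write $\cC_1=(Z,\phi_0)$ and $h=g^\dg g$. Then $\rho=\phi_0^\dg h\phi_0$, so $h-\phi_0\rho\phi_0^\dg\in\cR$. Since $\cC_1$ is a model, $[Z_a,h]-\phi_0[b_a,\rho]\phi_0^\dg\in\cR$. Hence $Y_a=h^{-1}[Z_a^\dg,h]$ is of trace class. Now
\[
 g^{-1}\Lambda(\cC)g-\Lambda(\cC_1)=\sum_a[Z_a,Y_a]=\sum_a\partial_{\zb^a}Y_a+\sum_a[A_{\zb^a},Y_a].
\]
The last sum has trace zero. The operator $D=\sum_a\partial_{\zb^a}Y_a$ is of trace class because all other terms are. Its Fourier transform $\Tr(e^{-ipx}D)$ is continuous in $p$ and bounded by a constant times $|p|\sum_a\|Y_a\|_1$, so $\Tr D=0$. Thus $\Tr\Lambda$ has the same value for $\cC$ and $\cC_1$.

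Adding elements of $\cR$ to the $Z_a$ does not change $\Tr\Lambda$ either. The charge \eqref{charge} is unchanged when a one-form $a$ with components in $H^\infty$ is added to the connection. Indeed, along the linear path the derivative of $\Tr F\wedge F$ is $2\Tr\nabla a\wedge F$, which vanishes by the Bianchi identity. We may therefore compute $\Tr\Lambda$ and $Q$ from $Z_a=S_nb_aS_n^\dg$ if $\ind\phi=-n$, and from $Z_a=S_n^\dg b_aS_n$ if $\ind\phi=n$.

In the first case $f_{ab}=-\beta_a\delta_{ab}P_n$, so $\Tr\Lambda=-n\beta$ and $\sigma=n\beta_1\beta_2$. In the second case \eqref{fA} gives $S_nf_{ab}S_n^\dg=R_b^\dg R_a$ with $R_a=P_nb_a(1-P_n)$, that is,
\[
 R_1=\sqrt{n\beta_1}\,|n-1,0\rangle\langle n,0|,\qquad R_2=\sqrt{\beta_2}\sum_{l<n}|l,0\rangle\langle l,1| .
\]
This gives $\Tr\Lambda=n\beta$, $\Tr f_{11}f_{22}=0$ and $\Tr f_{12}f_{21}=n\beta_1\beta_2$. In both cases
\begin{equation}\label{top}
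 \Tr\Lambda=\beta\ind\phi,\qquad\sigma=-\beta_1\beta_2\ind\phi .
\end{equation}

\paragraph{Charge and energy.}
When $F_{z^1z^2}=0$, passing to complex components gives
\[
 \tfrac12\Tr F_{\mu\nu}\,{*F_{\mu\nu}}=-8\sigma,\qquad
 \tfrac12\Tr F_{\mu\nu}F_{\mu\nu}^\dg=4\sum_{a,b}\|f_{ab}\|_2^2=4\|\Lambda\|_2^2-8\sigma .
\]
So $\sigma$ is proportional to $Q$, and \eqref{top} holds for the solution itself. With $|\Pf(2\pi\theta)|=\pi^2/|\beta_1\beta_2|$ we find
\begin{equation}
 Q=\frac{\sigma}{|\beta_1\beta_2|}=-\sgn(\beta_1\beta_2)\ind\phi,
\end{equation}
which gives the charges stated in (ii) and (iii). Finally, we insert $\phi_1=\sqrt v\,\phi$ into \eqref{energy} and use \eqref{sum} and \eqref{top}:
\begin{equation}
\begin{split}
 E_\chi&=\frac{\pi^2}{|\beta_1\beta_2|}\Big(8t\Tr G+8t^2\|1-\phi\phi^\dg\|_2^2-8\sigma\Big)\\
 &=\frac{8\pi^2(t\beta+\beta_1\beta_2)}{|\beta_1\beta_2|}\ind\phi=-8\pi^2\big(1+\tfrac14v\zeta\big)\,Q .
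\end{split}
\end{equation}
Together with $\Tr(v-\phi_1\phi_1^\dg)=4\Tr\Lambda=4n|\beta|$, this proves \eqref{values}. For $r=0$ the energy becomes $8\pi^2n(\beta_1^2+\beta_1\beta_2+\beta_2^2)/|\beta_1\beta_2|$, which is the value found in \cite{PSW}.

\end{document}
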